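\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\G{\mathbb{G}}
\def\CP{\mathbb{CP}}
\def\H{\mathcal{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Unavoidable multiple AB eigenvalues]{Unavoidable eigenvalues of high multiplicity for Aharonov--Bohm operators with moving poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
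Fix a bounded simply connected planar domain and an electric potential, and let finitely many Aharonov--Bohm poles move in the domain. We prove that eigenvalues of arbitrarily high multiplicity always occur, and that the number of poles needed to force multiplicity $d$ is of exact order $d^2$. If $d$ is a power of two, $(7d^2+6d-16)/24$ poles with half-integer circulation suffice, for any prescribed eigenvalue. For a generic potential at least $\lfloor d(d+1)/4\rfloor$ poles are needed, whatever the circulations. In particular, the least numbers of poles which force a double, a triple and a quadruple eigenvalue are $1$, $3$ and $5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem and main results}

A thin solenoid crossing the plane at the point $a=(a_1,a_2)$ with circulation $\alpha\in\R$ is described by the Aharonov--Bohm potential
\[
A_a^\alpha(x)=\alpha\,\frac{\big(-(x_2-a_2),\,x_1-a_1\big)}{|x-a|^2}.
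\]
Throughout the paper $\Omega\subset\R^2$ is a bounded simply connected domain and $V\in L^\infty(\Omega,\R)$. No regularity of $\partial\Omega$ is assumed, and $V=0$ is allowed. A \emph{configuration} $c$ of $N$ poles consists of distinct points $a^1,\dots,a^N\in\Omega$ and circulations $\alpha_1,\dots,\alpha_N\in\R\setminus\Z$. We consider the operator
\begin{equation}\label{eq:op}
H_c=(i\nabla+A_c)^2+V,\qquad A_c=\sum_{n=1}^N A_{a^n}^{\alpha_n},
\end{equation}
with Dirichlet boundary conditions. Its eigenvalues, repeated according to multiplicity, are denoted by $\lambda_1(c)\le\lambda_2(c)\le\cdots$. They depend on the circulations only modulo $\Z$.

With a single pole, multiple eigenvalues cannot be avoided. As pointed out by Abatangelo and Nys \cite{AN}, the results of Bonnaillie-No\"el, Noris, Nys and Terracini and of Abatangelo and Felli combine into the following statement.

\begin{theorem}[{\cite[Corollary 1.2]{BNNT}, \cite[Corollary 1.5]{AF}}]\label{t:known}
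Let $V=0$ and $k\ge1$. There is a position of one pole of circulation $1/2$ for which $\lambda_k$ is not simple.
\end{theorem}

The paper \cite{AN} gives conditions under which such a double point is isolated in the space of the pairs $(a,\alpha)$, and it records that the simulations show no multiplicity above two. This leads to a global question: which multiplicities must occur in a \emph{given} domain, and how many poles does it take to produce them? Our main result shows that there is no bound on the multiplicities that must occur.

\begin{theorem}\label{t:main}
Let $d\ge2$ be a power of two and
\[
N_d=\frac{7d^2+6d-16}{24}\qquad(N_2=1,\ N_4=5,\ N_8=20,\ N_{16}=78,\ \dots).
\]
For every $\Omega$, every $V$ and every integer $j\ge0$, there is a configuration $c$ of at most $N_d$ poles, all of circulation $1/2$, such that
\begin{equation}\label{eq:block}
\lambda_{jd+1}(c)=\lambda_{jd+2}(c)=\dots=\lambda_{jd+d}(c).
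\end{equation}
More generally, given any $r$ values of $j$, there is a configuration of at most $rN_d$ poles of circulation $1/2$ for which \eqref{eq:block} holds for all of them at once.
\end{theorem}

Every index $k$ lies in one of the blocks \eqref{eq:block}, so every eigenvalue can be given multiplicity at least $d$. Theorem~\ref{t:known} follows from the case $d=2$, $r=1$. If the circulations may vary as well, we can treat all prime powers.

\begin{theorem}\label{t:free}
Let $d$ be a prime power. For every $\Omega$, every $V$ and every integer $j\ge0$, there is a configuration of at most $\lfloor d^2/2\rfloor-1$ poles, with suitable circulations, for which \eqref{eq:block} holds.
\end{theorem}

The quadratic growth cannot be improved. Let $S$ be an open square containing $\overline\Omega$.

\begin{theorem}\label{t:generic}
For $V$ in a residual subset of $C^\infty(\overline S,\R)$ the following holds for every $N$ and every configuration $c$ of $N$ poles. If $H_c$ has an eigenvalue of multiplicity $d$, then
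\[
\frac{d(d+1)}2-1\le 2N\quad\text{if all circulations are half-integers},\qquad d^2-1\le 3N\quad\text{otherwise}.
\]
In both cases $N\ge\lfloor d(d+1)/4\rfloor$.
\end{theorem}

Let $\mathcal N(d)$ be the least $N$ such that, for all $\Omega$, $V$ and $k$, some configuration of at most $N$ poles gives $\lambda_k$ multiplicity at least $d$. The function $\mathcal N$ is nondecreasing, and the first prime after $d$ is $(1+o(1))d$. The three theorems therefore give the following.

\begin{corollary}\label{c:N}
We have $\mathcal N(2)=1$, $\mathcal N(3)=3$, $\mathcal N(4)=5$, and
\[
\Big\lfloor\frac{d(d+1)}4\Big\rfloor\le\mathcal N(d)\le\Big(\frac12+o(1)\Big)d^2\quad\text{as }d\to\infty.
\]
If $d$ is a power of two, then $\mathcal N(d)\le\frac7{24}d^2+\frac d4$.
\end{corollary}

We do not determine $\mathcal N(d)$ for $d\ge5$. Note also that Theorem~\ref{t:generic} concerns generic potentials; we do not prove its analogue for generic domains with $V=0$.

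The existence proofs have two ingredients. First, the operators $H_c$ do not act on one Hilbert space in a continuous way, since a gauge transformation is determined only up to a constant phase. They act on a \emph{twisted} Hilbert bundle over the space of all configurations, and this bundle turns out to be universal. Second, the degeneracy \eqref{eq:block} is detected by a cohomology class that depends only on the twisting. We compute this class on model families built from Pauli matrices, and then find a cycle with few poles on which it does not vanish.

\subsection{Motivations}

By the rule of von Neumann and Wigner, a $d$-fold degeneracy imposes $d(d+1)/2-1$ conditions on a real operator and $d^2-1$ conditions on a complex one. For half-integer circulations $H_c$ is a real operator \cite{HHOO}, and each pole carries two parameters. On the basis of this count, Berry and Popescu \cite{BP} proposed that $\lfloor d(d+1)/4\rfloor$ such poles can generate a $d$-fold degeneracy. A count of parameters does not produce a solution, however. To our knowledge, existence in an arbitrary domain was known only for $d=2$, by Theorem~\ref{t:known} and by the Berry phase arguments of \cite{Ah,BP}. Theorem~\ref{t:main} proves the prediction for $d=4$, and for all powers of two up to a factor smaller than $7/6$ in the number of poles. Theorem~\ref{t:generic} proves that the count is generically necessary.

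Other work on the subject goes in different directions. The double eigenvalues created by one pole are studied in \cite{AN,Ab}. Nodal arguments bound the multiplicity of the ground state in terms of the number of holes \cite{HHOO}. For the operator without poles, upper bounds are surveyed in \cite{BH}; see \cite{CLZ} for a recent sharp bound. Large multiplicities are usually obtained by designing the domain, the metric or the potential, as in \cite{CdV}. Here these are given, and only the poles move.

Several of our tools come from elsewhere. Topological obstructions to simple spectrum go back to Lax \cite{Lax} and to Friedland, Robbin and Sylvester \cite{FRS}. The cohomology of the strata of operators with multiple eigenvalues was studied by Arnold \cite{Ar} and Agrachev \cite{Ag}. Twisted bundles are treated in \cite{AS}. The polynomials of Section~\ref{sec:main} are classical in the theory of extraspecial groups and of orthogonal invariants \cite{Qu,KMS}. The scheme of the proof of Theorem~\ref{t:generic} is the transversality method used in \cite{CdV,LM,AN}; the point is to verify its hypothesis for all configurations at once.

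The paper is organized as follows. Section~\ref{sec:prel} proves that the operators depend continuously on the configuration, even when poles collide or leave the domain. Section~\ref{sec:gauge} constructs the twisted bundle, and Section~\ref{sec:abs} the cohomology class. Theorems~\ref{t:main}, \ref{t:free} and~\ref{t:generic} are proved in Sections~\ref{sec:main}, \ref{sec:free} and~\ref{sec:gen}. The Appendix contains a lemma on products of solutions.

\section{Preliminaries}\label{sec:prel}

\subsection{Functional spaces}

After a dilation and a translation we assume $S=(0,1)^2$. In this section the points $a^n\in\overline S$ and the numbers $\alpha_n\in\R$ are arbitrary: poles may coincide, lie outside $\Omega$, or have integer circulation. Let $P$ be the set of the poles and $A=A_c$. The operator \eqref{eq:op} is defined by the closure of the form
\[
q_c(u)=\int_\Omega|(i\nabla+A)u|^2+V|u|^2,\qquad u\in C_c^\infty(\Omega\setminus P,\C).
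\]

\begin{lemma}\label{l:dom}
The form domain is
\[
\mathcal D_c=\{u\in H^1_{\rm loc}(\Omega\setminus P):\ |u|\in H^1_0(\Omega),\ (i\nabla+A)u\in L^2(\Omega\setminus P)\}.
\]
\end{lemma}

\begin{proof}
The form domain is contained in $\mathcal D_c$ by the diamagnetic inequality. Conversely, let $u\in\mathcal D_c$. On $\{u\ne0\}$ we have $|(i\nabla+A)u|^2=|\nabla|u||^2+|u|^2|w|^2$, where $w=\nabla\arg u-A$. Points have zero capacity, so there are nonnegative $v_n\in C_c^\infty(\Omega\setminus P)$ converging to $|u|$ in $H^1$ and almost everywhere. The functions $u_n=\min(|u|,v_n)\,u/|u|$ belong to $H^1$ and have compact support in $\Omega\setminus P$. Moreover
\[
|(i\nabla+A)(u-u_n)|^2=|\nabla(|u|-v_n)_+|^2+(|u|-v_n)_+^2|w|^2\to0\quad\text{in }L^1.
\]
It remains to mollify $u_n$.
\end{proof}

In particular, a pole with zero circulation can be erased. The same is true, up to a gauge transformation, for a pole with integer circulation, and for a pole outside the simply connected set $\Omega$.

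\subsection{Continuity of the operators}

For fixed circulations, the continuity of the eigenvalues was proved in \cite{BNNT,Le}. We need it at the level of operators.

\begin{lemma}\label{l:cont}
Let $b>\|V\|_\infty$. The operator $(H_c+b)^{-1}$ is compact on $L^2(\Omega,\C)$ and depends continuously, in norm, on $c\in(\overline S\times\R)^N$.
\end{lemma}

\begin{proof}
Let $c_n\to c$, and let $P$ be the set of the poles of $c$. Then $A_{c_n}\to A_c$ locally uniformly in $\Omega\setminus P$. Hence $q_{c_n}(v)\to q_c(v)$ for $v\in C_c^\infty(\Omega\setminus P)$.

Suppose that $q_{c_n}(u_n)+b\|u_n\|^2_{L^2}$ is bounded. Then $|u_n|$ is bounded in $H^1_0(\Omega)$, hence in $L^4(\Omega)$, and $u_n$ is eventually bounded in $H^1$ on each compact subset of $\Omega\setminus P$. A subsequence therefore converges in $L^2(\Omega)$ to some $u$. By weak lower semicontinuity and Lemma~\ref{l:dom}, $u\in\mathcal D_c$.

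Apply this to $u_n=(H_{c_n}+b)^{-1}f_n$, where $f_n\rightharpoonup f$ in $L^2$. Testing the equation against $v\in C_c^\infty(\Omega\setminus P)$ shows that the limit is $(H_c+b)^{-1}f$. Thus weakly convergent sequences are mapped to strongly convergent ones, which gives both assertions.
\end{proof}

\section{The gauge invariance}\label{sec:gauge}

We treat two cases in parallel. In the \emph{real case} $\K=\R$, $\G=\{\pm1\}$, and the circulations lie in $\frac12\Z$. In the \emph{complex case} $\K=\C$, $\G=U(1)$, and the circulations are arbitrary.

\subsection{General facts on twisted bundles}

Let $B$ be a CW complex and $\mathfrak h$ a separable Hilbert space over $\K$, possibly of finite dimension. A \emph{twisted bundle} $\H$ over $B$ is given by an open cover $(O_i)$ and by strongly continuous maps $g_{ij}$ from $O_i\cap O_j$ to the unitary (or orthogonal) group of $\mathfrak h$, such that the products $g_{ij}g_{jk}g_{ki}$ are scalars in $\G$. These scalars form a \v Cech cocycle. Its class is denoted by
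\[
\delta(\H)\in H^2(B;\F_2)\ \text{ in the real case},\qquad\delta(\H)\in H^3(B;\Z)\ \text{ in the complex case}.
\]
We recall three elementary facts; see \cite{AS} for background. The class $\delta$ is additive under tensor products. Two twisted bundles with the same class can be described by the same cocycle, and then their direct sum is defined. Finally, scalars act trivially by conjugation, so the Hilbert--Schmidt operators on the fibres of $\H$ form an ordinary bundle. A continuous section of the latter will be called a \emph{family of operators} on $\H$.

\subsection{The space of configurations}

We use the geometric bar construction \cite{Mi,St,Mc}. For an abelian CW group $\Gamma$, let $B\Gamma$ be the space of finite subsets of $[0,1]$ with labels in $\Gamma$. Labels are multiplied when points collide, and a point is erased when its label is $1$ or when it reaches an endpoint. The space $E\Gamma$ is defined in the same way, except that points are kept at one of the two endpoints. Both spaces are abelian groups under superposition, $E\Gamma$ is contractible, and $E\Gamma\to B\Gamma$ is a principal $\Gamma$-bundle.

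We identify $E\G$ with the group of step functions $(0,1)\to\G$; the labelled points record the jumps. Then $B\G$ is the group of step functions modulo constants. Set
\[
X=B(B\G),\qquad E=E(B\G).
\]
Thus $X$ is the space of finite subsets of the square $\overline S$ with labels in $\G$, where points are erased on $\partial S$. In $E$ the points on the upper side are kept. We read a label as $e^{2\pi i\alpha}$, so that a point of $X$ determines the spectrum of $H_c$. The construction has the following standard properties.

\begin{itemize}
\item[(X1)] $X$ is an Eilenberg--MacLane space: $K(\Z/2,2)$ in the real case and $K(\Z,3)$ in the complex case.
\item[(X2)] $X$ is a CW complex. An open cell consists of the configurations lying on $l$ horizontal lines, with prescribed numbers $n_1,\dots,n_l\ge1$ of points on the successive lines. If $n=\sum n_i$, the cell has dimension $n+l$ in the real case and $2n+l$ in the complex case. (These are the cells of Fox and Neuwirth \cite{FN}.)
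\item[(X3)] The set $X_N$ of configurations with at most $N$ points is a finite subcomplex, and is a quotient of $(\overline S\times\G)^N$.
\end{itemize}

\subsection{Aharonov--Bohm operators as a twisted family}

\begin{proposition}\label{p:family}
There is a twisted bundle $\H$ over $X$, with fibre $L^2(\Omega,\K)$, such that:
\begin{itemize}
\item[(i)] $\iota:=\delta(\H)$ generates $H^2(X;\F_2)=\F_2$ in the real case and $H^3(X;\Z)=\Z$ in the complex case;
\item[(ii)] for every $N$ and every $L\in\R$, the operators $(L-H_c)_+$ define a family of operators on $\H$ over $X_N$.
\end{itemize}
\end{proposition}

\begin{proof}
A step function $\gamma\in E\G$ acts on $L^2(\Omega,\K)$ as multiplication by $\gamma(x_1)$. This representation is strongly continuous, and constants act as scalars. Choose local sections of the principal $B\G$-bundle $E\to X$. After refining the cover, lift its transition functions to $E\G$. This defines $\H$.

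Let $n=2$ in the real case and $n=3$ in the complex case. Since $E$ is contractible, the pullback of $E\to X$ to a sphere generating $\pi_n(X)$ is clutched by a generator of $\pi_{n-1}(B\G)$. The class $\delta$ of the pullback is the image of this generator under the boundary map $\pi_{n-1}(B\G)\to\pi_{n-2}(\G)$. That map is an isomorphism because $E\G$ is contractible. This proves (i).

For $c\in(\overline S\times\R)^N$, let $\vartheta_n\in(-\frac\pi2,\frac{3\pi}2)$ be the polar angle centred at $a^n$, and put
\[
U_c=\exp\Big(i\sum_n\alpha_n\vartheta_n\Big),\qquad\widetilde H_c=U_c^{-1}H_cU_c.
\]
The form of $\widetilde H_c$ is $\int|\nabla f|^2+V|f|^2$. It is defined on functions which are multiplied by $e^{2\pi i\alpha_n}$ when one crosses, from left to right, the vertical half-line below $a^n$. The half-line of a pole on the left, right or lower side of $S$ misses $\Omega$. Together with Lemma~\ref{l:dom}, this shows that $\widetilde H_c$ depends only on the point $e\in E$ defined by $c$; we write $\widetilde H(e)$. In the real case it preserves real functions, and we restrict it to them. This does not change the multiplicities.

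Multiplication by $U_c$ is strongly continuous in $c$. By Lemma~\ref{l:cont}, the compact resolvent of $\widetilde H(e)$ is therefore norm continuous in $e$. Hence so is $T(e)=(L-\widetilde H(e))_+$. Over the compact set $X_N$ the rank of $T$ is bounded, so $T$ is also continuous in the Hilbert--Schmidt norm.

Finally, the class of a step function $\gamma$ acts on $E$ by adding poles on the upper side. Their half-lines cross the whole square, and the new jumps are those of $\gamma$. Thus $T(\gamma e)=\gamma\,T(e)\,\gamma^{-1}$, which proves (ii).
\end{proof}

By (X1) and (i), every twisted bundle $W$ over a CW complex $B$ satisfies
\begin{equation}\label{eq:univ}
\delta(W)=\phi^*\iota\quad\text{for some map }\phi:B\to X.
\end{equation}

\section{Abstract result}\label{sec:abs}

For a $\K$-Hilbert space $W$ of dimension $d$, let $\Herm_0(W)$ be the real vector space of traceless self-adjoint operators on $W$. Its dimension is
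\[
D(d)=\frac{d(d+1)}2-1\ \text{ in the real case},\qquad D(d)=d^2-1\ \text{ in the complex case}.
\]
In the complex case it is oriented by any unitary identification $W\simeq\C^d$, since $U(d)$ is connected. Cohomology is taken with coefficients in $\F_p$, where $p=2$ in the real case and $p$ is any prime in the complex case. We fix $d\ge2$ and write $D=D(d)$. For a compact self-adjoint operator $T$, let $\mu_1(T)\ge\mu_2(T)\ge\dots\ge0$ be its upper min-max values.

\begin{theorem}\label{t:abs}
To every twisted bundle $\H$ of infinite rank over a CW complex $B$ one can associate classes $\tau_j(\H)\in H^D(B;\F_p)$, $j\ge0$, with the following properties.
\begin{itemize}
\item[(i)] They commute with pullbacks and depend only on $\delta(\H)$.
\item[(ii)] If $\delta(\H)=\delta(W)$ for a twisted bundle $W$ of rank $d$, then each $\tau_j(\H)$ is the Euler class of the vector bundle $\Herm_0(W)$.
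\item[(iii)] Suppose that $\tau_{j_1}(\H)\cdots\tau_{j_r}(\H)\ne0$. Let $T$ be a family of nonnegative operators on $\H$, everywhere of rank at least $(\max_l j_l+1)d$. Then at some point of $B$ we have $\mu_{j_ld+1}(T)=\mu_{j_ld+d}(T)$ for all $l=1,\dots,r$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $j$. In the real Hilbert space of self-adjoint Hilbert--Schmidt operators on the fibre, consider the open set $F=\{\mu_{jd+d}>0\}$ and its relatively closed subset $\Sigma=\{\mu_{jd+1}=\mu_{jd+d}\}$. For $m\ge d$, let $\Sigma_m$ be the part of $\Sigma$ where this eigenvalue has multiplicity exactly $m$.

Near an operator of $\Sigma_m$, the spectral projection reduces the problem to the $m$-dimensional eigenspace $Y$. It follows that $\Sigma_m$ is a submanifold of codimension $D(m)$, with normal space $\Herm_0(Y)$. The sets
\[
F_m=(F\setminus\Sigma)\cup\Sigma_d\cup\dots\cup\Sigma_m
\]
are open and exhaust $F$, and $\Sigma_m$ is closed in $F_m$. For $m>d$ we have $D(m)\ge D+2$. Apply the Thom isomorphism to each $\Sigma_m\subset F_m$, and pass to the limit in homology. We obtain
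\[
H^i(F,F\setminus\Sigma)=0\ \text{ for }i<D,\qquad H^D(F,F\setminus\Sigma)\simeq H^0(\Sigma_d).
\]
The class corresponding to $1\in H^0(\Sigma_d)$ is characterized by taking the value $1$ on every small normal disk to $\Sigma_d$. It is therefore invariant under conjugation by unitary operators.

Let $(F_\H,F_\H\setminus\Sigma_\H)$ be the bundle of pairs associated with $\H$. By the Serre spectral sequence, there is a unique class
\[
\mathcal U_j\in H^D(F_\H,F_\H\setminus\Sigma_\H)
\]
restricting to the class above on every fibre. Families $T$ of nonnegative operators of rank at least $jd+d$ exist, by a partition of unity, and they form a convex set. So the image $\tau_j(\H)$ of $T^*\mathcal U_j$ in $H^D(B)$ does not depend on $T$.

Naturality is clear. If $\delta(\H)=\delta(\H')$, extend operators by zero from $\H$ to $\H\oplus\H'$. This preserves $F$, $\Sigma$, its complement and the normal disks. Hence $\tau_j(\H)=\tau_j(\H\oplus\H')=\tau_j(\H')$, and (i) follows.

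For (ii) we may take $\H=W\otimes\ell^2$. Let $\Pi_n$ be the projection of $\ell^2$ on its $n$-th basis vector, and let $T_0=\sum_{n\ge1}2^{-n}\,\mathrm{Id}\otimes\Pi_n$. On a small disk bundle of $\Herm_0(W)$, consider the map
\[
Z\mapsto T_0+Z\otimes\Pi_{j+1}.
\]
It meets $\Sigma_\H$ exactly along the zero section, and on each fibre it is a normal disk to $\Sigma_d$. So it pulls $\mathcal U_j$ back to the Thom class of $\Herm_0(W)$. Restricting to the zero section gives (ii).

For (iii), the class $\tau_{j_l}(\H)$ vanishes on the open subset of $B$ where $\mu_{j_ld+1}(T)>\mu_{j_ld+d}(T)$. If these $r$ open sets covered $B$, the product of the classes would be zero.
\end{proof}

From now on $\tau_j\in H^D(X;\F_p)$ denotes the class of the bundle of Proposition~\ref{p:family}. Apply (iii) over $X_N$ to $T=(L-H_c)_+$ with $L$ large, and erase the poles outside $\Omega$. We get the following criterion.

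\begin{corollary}\label{c:crit}
Suppose that $\tau_{j_1}\cdots\tau_{j_r}$ has nonzero restriction to $X_N$. Then some configuration of at most $N$ poles satisfies \eqref{eq:block} for $j=j_1,\dots,j_r$. In the real case its circulations are $1/2$.
\end{corollary}

\section{Proof of Theorem~\ref{t:main}}\label{sec:main}

In this section we are in the real case, with coefficients in $\F_2$. We write
\[
d=2m,\qquad m=2^b,\qquad e=\frac{m(m+1)}2,\qquad f=\frac{m^2-1}3,
\]
so that
\begin{equation}\label{eq:count}
D=2e+3f,\qquad N_d=e+2f.
\end{equation}
By (X1) and Serre's theorem \cite{Se},
\[
H^*(X)=\F_2[\theta_0,\theta_1,\theta_2,\dots],\qquad\theta_0=\iota,\quad\theta_{n+1}=\Sq^{2^n}\theta_n,\quad\deg\theta_n=2^n+1.
\]
The class $\iota$ is primitive for the group law of $X$, for reasons of degree. Hence all the $\theta_n$ are primitive.

\subsection{The leading term of the obstruction}

Let $\Lambda\in H^{3f}(X)$ be the Pfaffian of the alternating $2b\times2b$ matrix with entries
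\[
\theta_{l-k}^{\,2^k},\qquad0\le k<l\le2b-1.
\]
For $b=0,1,2$ this gives $\Lambda=1$, $\Lambda=\theta_1$ and $\Lambda=\theta_1^5+\theta_2^3+\theta_1^2\theta_3$. The terms of a Pfaffian are indexed by perfect matchings. The matching $\{0,1\},\{2,3\},\dots$ contributes $\theta_1^{1+4+\dots+4^{b-1}}=\theta_1^f$, and every other matching contains a pair with $l-k\ge2$. Thus
\begin{equation}\label{eq:Lambda}
\Lambda\equiv\theta_1^f\pmod{\theta_2,\theta_3,\dots}.
\end{equation}

View $S^2$ as $\overline S/\partial S$. Its $n$-th symmetric product is $\CP^n$. Giving each point the label $-1$ defines a map $\sigma:\CP^\infty\to X$ with $\sigma(\CP^n)\subset X_n$. On $\CP^1$ it is a homeomorphism onto the $2$-skeleton $X_1$, so $\sigma^*\iota$ is the generator $h$ of $H^*(\CP^\infty)=\F_2[h]$. Define
\[
\rho:\CP^\infty\times X\to X,\qquad\rho(y,c)=\sigma(y)\cdot c.
\]

\begin{lemma}\label{l:lead}
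For every $j$, the class $\rho^*\tau_j\in H^*(X)[h]$ equals $h^e\Lambda$ plus terms of lower degree in $h$.
\end{lemma}

\begin{proof}
Let $G=(\Z/2)^{2b}$, so that $H^*(BG)=\F_2[u_1,v_1,\dots,u_b,v_b]$. We identify the real characters $\chi$ of $G$ with linear forms in these variables. The anticommuting involutions
\[
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
define a projective representation of $(\Z/2)^2$ on $\R^2$ with class $uv$. The tensor product of $b$ copies gives a twisted bundle $W'$ of rank $m$ over $BG$, with $\delta(W')=\sum_iu_iv_i$. By \eqref{eq:univ} this class is $\phi^*\iota$ for a map $\phi:BG\to X$.

\begin{claim}\label{cl:1}
The map $\phi^*$ is injective in degrees at most $3f$, and $\phi^*\Lambda=\Delta:=\prod_{\chi\ne0}\chi$.
\end{claim}

Put $\xi_n=\phi^*\theta_n$. The Cartan formula gives
\[
\xi_0=\sum_iu_iv_i,\qquad\xi_n=\sum_i\big(u_i^{2^n}v_i+u_iv_i^{2^n}\big)\quad(n\ge1).
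\]
Let $M$ be the $2b\times2b$ matrix whose $k$-th row, $0\le k\le2b-1$, is $(u_1^{2^k},v_1^{2^k},\dots,u_b^{2^k},v_b^{2^k})$. This is a Moore matrix, so $\det M=\Delta$. Up to the order of its columns, $M$ is the Jacobian matrix of $\xi_0,\dots,\xi_{2b-1}$. These polynomials are therefore algebraically independent. A class of degree at most $3f=4^b-1$ involves only $\theta_0,\dots,\theta_{2b-1}$, and injectivity follows. If $J$ is the standard symplectic matrix, the entries of $MJM^T$ above the diagonal are $\xi_{l-k}^{2^k}$. Hence $\phi^*\Lambda=\Pf(MJM^T)=\det M$, and the claim is proved.

\smallskip
Let $\mathcal L$ be the tautological complex line bundle over $\CP^\infty$. Local square roots of its transition functions define a twisted real bundle $W''$ of rank $2$, with $\delta(W'')=h$ and $\Herm_0(W'')\simeq\mathcal L$. The twisted bundle $W=W''\otimes W'$ over $\CP^\infty\times BG$ has rank $d$.

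\begin{claim}\label{cl:2}
The Euler class of $\Herm_0(W)$ equals $h^e\Delta$ plus terms of lower degree in $h$.
\end{claim}

A symmetric operator on $W$ is a sum of products of two symmetric operators and of products of two skew-symmetric operators. The symmetric operators on $W''$ form the bundle $\R\oplus\mathcal L$, and the skew-symmetric ones form a trivial line bundle. Therefore
\[
\Herm_0(W)\simeq\End_0(W')\oplus\big(\mathcal L\otimes_\R\Sym(W')\big),
\]
where $\End_0$ denotes the traceless operators and $\Sym$ the symmetric ones. The $4^b$ matrices representing the elements of $G$ form a basis of $\End(\R^m)$. Under conjugation they span the $4^b$ distinct characters of $G$. Each of them is symmetric or skew-symmetric, so exactly $e$ are symmetric. Since $w_2(\mathcal L\otimes\chi)=h+\chi^2$, the Euler class is $\Delta$ times a product of $e$ factors of the form $h+\chi^2$. This proves the claim.

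\smallskip
Since $\iota$ is primitive, $(\mathrm{id}\times\phi)^*\rho^*\iota=h+\xi_0=\delta(W)$. By Theorem~\ref{t:abs}(i) and (ii), $(\mathrm{id}\times\phi)^*\rho^*\tau_j$ is the Euler class in Claim~\ref{cl:2}. For $n\ge e$, the coefficient of $h^n$ in $\rho^*\tau_j$ has degree $D-2n\le3f$. By Claim~\ref{cl:1} it equals $\Lambda$ for $n=e$ and vanishes for $n>e$.
\end{proof}

\subsection{A cycle with few poles}

Let $z_n$ be the cell of $X$ formed by the configurations with exactly two points on each of $n$ horizontal lines. It has dimension $3n$ and lies in $X_{2n}$.

\begin{lemma}\label{l:cycle}
The cell $z_n$ is a cycle modulo $2$, and $\langle\Lambda^r,z_{rf}\rangle=1$ for every $r\ge1$.
\end{lemma}

\begin{proof}
The faces of codimension one of $z_n$ arise in two ways. A point may leave the square through the left or the right side; these two faces are the same cell. Or two adjacent lines may merge; the resulting cell is covered $\binom42=6$ times. So $z_n$ is a cycle modulo $2$.

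The superposition map $z_1\times z_{n-1}\to X$ has image in the closure of $z_n$ and covers this cell $n$ times. Thus, for the Pontryagin product,
\begin{equation}\label{eq:prod}
z_1\cdot z_{n-1}=n\,z_n.
\end{equation}
Let $s_-:X\to X$ erase the upper half of the square and stretch the lower half onto the whole square. Define $s_+$ in the same way with the halves exchanged. Both maps are homotopic to the identity, so the cellular map $(s_-,s_+)$ is homotopic to the diagonal. It sends the part of $z_n$ with $k$ lines below the middle and $n-k$ lines above it homeomorphically onto $z_k\times z_{n-k}$. Hence
\begin{equation}\label{eq:coprod}
\mathrm{diag}_*z_n=\sum_{k=0}^nz_k\times z_{n-k}.
\end{equation}

Define $\varepsilon:H^*(X)\to\F_2$ by evaluation on $z_n$ in degree $3n$, and by $0$ in the other degrees. By \eqref{eq:coprod}, $\varepsilon$ is a ring homomorphism. We have $\varepsilon(\theta_1)=1$, because $\theta_1\ne0$ and $z_1$ is the only $3$-cell of $X$.

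Let $k\ge2$. If $3$ does not divide $2^k+1$, then $\varepsilon(\theta_k)=0$ by definition. Otherwise $2^k+1=3n$ with $n$ odd and $n>1$. Then $z_n=z_1\cdot z_{n-1}$ by \eqref{eq:prod}, and the primitive class $\theta_k$ vanishes on this product. So $\varepsilon(\theta_k)=0$ in both cases. Now \eqref{eq:Lambda} gives $\varepsilon(\Lambda)=1$, and therefore $\varepsilon(\Lambda^r)=1$.
\end{proof}

\subsection{Conclusion}

Let $j_1,\dots,j_r$ be given. By Lemma~\ref{l:lead}, the coefficient of $h^{re}$ in $\rho^*(\tau_{j_1}\cdots\tau_{j_r})$ is $\Lambda^r$. By Lemma~\ref{l:cycle},
\[
\big\langle\tau_{j_1}\cdots\tau_{j_r},\ \rho_*([\CP^{re}]\times z_{rf})\big\rangle=\langle\Lambda^r,z_{rf}\rangle=1.
\]
The cycle on the left consists of configurations with at most $re+2rf$ points, and this number is $rN_d$ by \eqref{eq:count}. Corollary~\ref{c:crit} concludes the proof of Theorem~\ref{t:main}.\qed

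\section{Proof of Theorem~\ref{t:free}}\label{sec:free}

We are now in the complex case, with $d=p^b$, $D=d^2-1$ and coefficients in $\F_p$. On $\C^p$ consider the cyclic permutation of the basis and the diagonal matrix with entries $e^{2\pi ik/p}$, $0\le k<p$. They commute up to a scalar. Taking $b$ tensor factors we obtain a projective representation of $G=(\Z/p)^{2b}$ on $\C^d$, and so a twisted bundle $W$ of rank $d$ over $BG$. As in Claim~\ref{cl:2}, $\End(\C^d)$ is the sum of all the characters of $G$, each taken once.

For $p=2$ it follows that $\Herm_0(W)$ is the sum of the nontrivial real characters. For $p$ odd it is the sum of the real planes underlying the nontrivial complex characters, one for each conjugate pair. In both cases its Euler class is, up to sign, a product of nonzero linear forms in the polynomial subalgebra on $2b$ generators of $H^*(BG;\F_p)$. Hence it is not zero.

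By \eqref{eq:univ} and Theorem~\ref{t:abs}, this Euler class is a pullback of $\tau_j$, so $\tau_j\ne0$. A nonzero class of degree $D$ has nonzero restriction to the $D$-skeleton. By (X2), a cell of that skeleton with $n\ge1$ points satisfies $2n+1\le d^2-1$. The $D$-skeleton is therefore contained in $X_N$ with $N=\lfloor d^2/2\rfloor-1$, and Corollary~\ref{c:crit} applies.\qed

\section{Proof of Theorem~\ref{t:generic}}\label{sec:gen}

\subsection{The first order terms}

Fix a countably infinite subset of $\Omega$. Let $\mathcal R$ be the set of those $V\in C^\infty(\overline S,\R)$ whose Taylor coefficients, at each point of this subset, are algebraically independent over $\mathbb Q$. A nonzero rational polynomial in finitely many Taylor coefficients is different from zero on an open dense set of potentials. So $\mathcal R$ is residual. The next lemma is proved in the Appendix.

\begin{lemma}\label{l:prod}
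Suppose that the Taylor coefficients of $V$ at $x_0$ are algebraically independent over $\mathbb Q$, and let $\lambda\in\R$. Let $u_1,\dots,u_n$ be linearly independent complex solutions of $-\Delta u+Vu=\lambda u$ in a disk centred at $x_0$. Then the products $u_ku_l$, $k\le l$, are linearly independent.
\end{lemma}

\begin{lemma}\label{l:onto}
Let $V\in\mathcal R$, and let $\psi_1,\dots,\psi_d$ be an orthonormal basis of an eigenspace of $H_c$. If all circulations are half-integers, choose it real in the gauge of Section~\ref{sec:gauge}. Then the map
\[
C^\infty(\overline S,\R)\ni w\mapsto\Big(\int_\Omega w\,\psi_k\overline{\psi_l}\Big)_{k,l}
\]
is onto the real symmetric matrices if all circulations are half-integers, and onto the Hermitian matrices otherwise.
\end{lemma}

\begin{proof}
Pick a point $x_0$ of the countable subset which is not a pole. Near $x_0$ write $\psi_k=\exp(i\sum\alpha_n\vartheta_n)f_k$ with smooth branches of the angles. The $f_k$ solve $-\Delta f+Vf=\lambda f$, and they are linearly independent by unique continuation. If the map is not onto, there is a relation $\sum C_{kl}f_k\overline{f_l}=0$ with a nonzero symmetric, respectively Hermitian, matrix $C$.

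In the half-integer case the $f_k$ are real, up to a common constant phase, and this contradicts Lemma~\ref{l:prod}.

In the other case it suffices to show that $f_1,\dots,f_d,\overline{f_1},\dots,\overline{f_d}$ are linearly independent, for then Lemma~\ref{l:prod} gives a contradiction again. Suppose that $f=\overline g\ne0$ with $f$ and $g$ in the span of the $f_k$. Continue both functions along a loop which winds once around a pole with $2\alpha\notin\Z$, and not around the other poles. The equality persists, by unique continuation. But $f$ is multiplied by $e^{-2\pi i\alpha}$ and $\overline g$ by $e^{2\pi i\alpha}$, which is impossible.
\end{proof}

\subsection{Transversality}

Fix $N$, $d$ and $k$. Let $\Theta$ be either the manifold of the configurations of $N$ poles with circulations $1/2$, or the manifold of those with circulations in $(0,1)$ not all equal to $1/2$. Its dimension is $2N$ or $3N$, and accordingly we put $D=d(d+1)/2-1$ or $D=d^2-1$. Assume $\dim\Theta<D$. Let $\mathcal Z$ be the set of the pairs $(c,V)\in\Theta\times\mathcal R$ such that
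\[
\lambda_{k-1}<\lambda_k=\dots=\lambda_{k+d-1}<\lambda_{k+d},
\]
where $\lambda_0=-\infty$. There are countably many choices of $N$, $d$, $k$ and $\Theta$. So it is enough to prove that the projection of $\mathcal Z$ to $C^\infty(\overline S,\R)$ is meagre.

Let $(c_0,V_0)\in\mathcal Z$. As in \cite[Sections 5 and 7]{AN}, move the poles of $c$ to those of $c_0$ by diffeomorphisms of $\Omega$ which depend smoothly on $c$, are translations near the poles, and are the identity near $\partial\Omega$. By the Hardy inequality of \cite{LW}, the form domain does not depend on the non-integer circulations. We thus obtain forms on a fixed space which are $C^1$ functions of $(c,V)\in\Theta\times C^1(\overline S)$. The spectral projection then yields a $C^1$ map $M(c,V)$ into the Hermitian $d\times d$ matrices, defined near $(c_0,V_0)$, whose eigenvalues are $\lambda_k,\dots,\lambda_{k+d-1}$. Its derivative in $V$ at $(c_0,V_0)$ is the map of Lemma~\ref{l:onto}.

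Let $M_0$ be the traceless part of $M$; in the half-integer case take its real part. Then $M_0$ takes values in a space of dimension $D$, and vanishes on $\mathcal Z$ near $(c_0,V_0)$. By Lemma~\ref{l:onto} there is a $D$-dimensional space $\mathcal W$ of smooth potentials on which $\partial_VM_0(c_0,V_0)$ is bijective. Choose a small compact neighborhood $K$ of $c_0$ and a small closed neighborhood $\mathcal O$ of $V_0$. The set
\[
\{V\in\mathcal O:\ M_0(c,V)=0\text{ for some }c\in K\}
\]
is closed. By the implicit function theorem, its intersection with any affine space $V+\mathcal W$ lies in a $C^1$ image of a subset of $\Theta$. Since $\dim\Theta<D$, this intersection has measure zero. So the set is nowhere dense. Countably many neighborhoods of the form $K\times\mathcal O$ cover $\mathcal Z$, and the two inequalities of Theorem~\ref{t:generic} follow.

Finally, $d^2-1\le3N$ implies $d(d+1)-2\le4N$, because $(d-1)(d-2)\ge0$. Hence $d(d+1)-2\le4N$ in both cases. As $d(d+1)$ is even, this means $N\ge\lfloor d(d+1)/4\rfloor$.\qed

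\appendix

\section{Proof of Lemma~\ref{l:prod}}

We show that a quadratic relation would force too many algebraic relations among the Taylor coefficients of $V$. Take $x_0=0$ and work with formal power series in $z=x_1+ix_2$ and $\bar z$. The equation reads
\[
\partial_z\partial_{\bar z}u=\Big(\sum_{a,b\ge0}w_{ab}z^a\bar z^b\Big)u.
\]
By assumption the $w_{ab}$ with $(a,b)\ne(0,0)$ are algebraically independent over $\mathbb Q(i)$. We call $a+b$ the \emph{level} of $w_{ab}$.

Call the monomials $1$, $z^j$ and $\bar z^j$ \emph{pure}. For each pure monomial $\mathsf m$ there is a unique formal solution $E_{\mathsf m}$ whose only pure term is $\mathsf m$. Its coefficients are rational polynomials in the $w_{ab}$. Apart from the term $z^j$, the series $E_{z^j}$ starts in degree $j+2$, and its part of degree $j+n+2$ is
\begin{equation}\label{eq:corr}
\sum_{a+b=n}\frac{w_{ab}\,z^{j+a+1}\bar z^{b+1}}{(j+a+1)(b+1)}+\text{terms involving only levels less than }n.
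\end{equation}
The formula for $E_{\bar z^j}$ is symmetric.

The Taylor series of $u_k$ is $\sum_{\mathsf m}c^k_{\mathsf m}E_{\mathsf m}$ for some numbers $c^k_{\mathsf m}$. A nonzero solution does not vanish to infinite order, so the sequences $c^k$ are linearly independent. Suppose that $\sum Y_{kl}u_ku_l=0$ with $Y$ symmetric and nonzero. Then
\begin{equation}\label{eq:rel}
\sum_{\mathsf m,\mathsf m'}C_{\mathsf m,\mathsf m'}E_{\mathsf m}E_{\mathsf m'}=0,\qquad C_{\mathsf m,\mathsf m'}=\sum_{k,l}Y_{kl}c^k_{\mathsf m}c^l_{\mathsf m'},
\end{equation}
where $C$ is symmetric and nonzero. Let $s$ be the least value of $\deg\mathsf m+\deg\mathsf m'$ for which $C_{\mathsf m,\mathsf m'}\ne0$. The terms of degree $s$ in \eqref{eq:rel} show that $s\ge1$ and that $C_{z^j,\bar z^{s-j}}=0$ for $0<j<s$. Exchanging $z$ and $\bar z$ if necessary, we may assume that the numbers $C_j=C_{z^j,z^{s-j}}$, $0\le j\le s$, are not all zero. The rational function
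\[
R(a)=\sum_{j=0}^s\frac{C_j}{j+a+1}
\]
is then nonzero, and it has at most $s$ zeros.

Let $a+b=n$, and consider the coefficient of $z^{s+a+1}\bar z^{b+1}$ in \eqref{eq:rel}. By \eqref{eq:corr}, the coefficients of level $n$ enter it only through the pairs $(z^j,z^{s-j})$ and $(\bar z^j,\bar z^{s-j})$. The first pairs contribute
\[
\frac{2R(a)}{b+1}\,w_{ab}.
\]
The second pairs contribute a multiple of $w_{a+s,b-s}$, and only if $b\ge s$. Everything else is a rational polynomial in the $Y_{kl}$, the $c^k_{\mathsf m}$ with $\deg\mathsf m\le s+n+2$, and the coefficients of level less than $n$.

We argue by induction on the level and, within each level, by descending induction on $a$. It follows that all the $w_{ab}$ of level at most $n$ belong to the field generated over $\mathbb Q(i)$ by the $Y_{kl}$, by the $c^k_{\mathsf m}$ with $\deg\mathsf m\le s+n+2$, and by at most $s$ exceptional coefficients in each level. This field has transcendence degree $O(n)$ as $n\to\infty$. On the other hand it contains $(n+1)(n+2)/2-1$ algebraically independent elements. This is a contradiction.\qed

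\end{document}
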